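\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Db}{\mathsf{D}^{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{The Geometric Weil Representation via One Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gurevich and Hadani that the Weil
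representation over a finite field comes from an irreducible perverse sheaf
which is multiplicative under convolution. A convolution is the value at zero
of the Fourier transform of its own integrand. We identify this whole Fourier
transform, for all pairs of group elements at once. No cover of the group is
needed, and the only exponential sum to evaluate is a classical Gauss sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Weil representation}

Let $V$ be a symplectic vector space over a finite field of odd characteristic.
The group $G=Sp(V)$ acts on the Heisenberg group of $V$ and fixes the
isomorphism class of the Heisenberg representation $\pi$. The resulting
intertwiners can be normalized to form a linear representation $\rho$ of $G$,
named after Weil \cite{W}.

Each operator $\rho(g)$ is a linear combination $\sum_{v\in V}K_g(v)\pi(v)$.
In terms of the kernels $K_g$, the multiplicativity of $\rho$ reads
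\begin{equation}\label{mult}
K_g\ast K_h=K_{gh},
\end{equation}
where $\ast$ is twisted convolution on $V$. On the set $U$ of elements $g$ for
which $g-I$ is invertible, $K_g$ is an explicit Gaussian.

\subsection{Geometric approach and earlier proofs}

In a letter of 1982, Deligne \cite{D} proposed to obtain $\rho$ from an
$\ell$-adic perverse sheaf. Gurevich and Hadani \cite{GH1} gave the
construction an invariant form. They defined a sheaf $\cK$ on $\bG\times\bV$ as
the perverse extension of the Gaussian on $\bU\times\bV$, and proved the sheaf
version of \eqref{mult}. (Boldface letters denote algebraic varieties.)

The difficulty is to show that $\cK\ast\cK$ is irreducible and perverse over
all of $\bG\times\bG$. The proof in \cite[Appendix B]{GH1} views convolution
with $\cK_g$ as a Fourier transform of the other factor. This is possible only
for $g\in\bU$, so the argument goes in stages. It first treats a dense open set
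of pairs, by a Gaussian integral of sheaves and two composition formulas for
the Cayley transform. A Fourier transform extends the result to
$\bU\times\bU$. It then passes to the smooth cover
$\bU\times\bU\times\bG\to\bG\times\bG$, rewrites the convolution as a threefold
one, applies further Fourier transforms, and descends.

Related sheaves on pairs of Lagrangian subspaces were constructed in \cite{GH2}
and by Lafforgue and Lysenko \cite{LL}. The proof in \cite[\S3.4]{LL} also
passes to a smooth cover, where it rearranges a fourfold convolution. Genestier
and Lysenko \cite{GL} adapted the strategy of \cite{LL} to characteristic two.

\subsection{An extra variable}

The left side of \eqref{mult} is a sum over $x\in V$, so it is the value at
$u=0$ of the Fourier transform of the summand. Restriction to $u=0$ can destroy
perversity, and we therefore keep the variable $u$. Conjugation by the delta
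function $\delta_u$ multiplies a kernel by a character of $V$. Hence the Fourier
transform in question is the left side of
\begin{equation}\label{idea}
(\delta_{-u}\ast K_g\ast\delta_u)\ast K_h=\delta_{-u}\ast\delta_{gu}\ast K_{gh}.
\end{equation}
This identity combines \eqref{mult} with the intertwining property of
$\rho(g)$.

For sheaves, the stronger statement \eqref{idea} is the easier one. Up to
changes of variables and twists of rank one, its left side is a Fourier
transform of $\cK\boxtimes\cK$, and its right side is $\cK\boxtimes\Ql$. Both
are thus irreducible and perverse, up to a shift, with no condition on $g$ or
$h$. It remains to compare them on a dense open set, and there it is enough to
compare functions.

\subsection{Results}

\begin{enumerate}
\item We prove the main theorem of \cite{GH1} in full (Theorem \ref{main}). The
proof has no smooth cover, no iterated convolution of sheaves, no descent and
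no Gaussian integral of sheaves. In their place it uses two standard facts:
exterior products of irreducible perverse sheaves are irreducible, and a smooth
sheaf of rank one is determined by its Frobenius traces.

\item The same isomorphism gives both the multiplicativity and the intertwining
property of $\rho$ on the whole group (Corollary \ref{linear}).
\end{enumerate}

\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{prelim} fixes the notation for twisted convolution.
\item Section \ref{kernels} introduces the Gaussian kernels and states
\eqref{idea} for generic pairs.
\item Section \ref{geometric} lists the general results that we quote and
states the theorem.
\item Appendix \ref{proof} proves the theorem.
\item Appendix \ref{additional} proves the three supporting lemmas and the
corollary.
\end{itemize}

\subsubsection*{Attribution}

The theorem, the sheaf $\cK$ and the formula for the kernels are due to
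Gurevich and Hadani, who credit the exponential factor of that formula to Howe.
The lemmas of Section \ref{kernels} are known, and we reprove them. Comparing
two irreducible perverse sheaves on a dense open set is a standard device, used
also in \cite{GH1,LL}, and so is the appeal to Chebotarev's theorem
\cite[\S1.1]{La}. Our contribution is the use of the variable $u$ (Proposition
\ref{key}), which we have not found in the literature. We know Deligne's letter
only through the accounts in \cite{GH1,LL}.

\section{Preliminaries}\label{prelim}

Throughout, $k=\mathbb{F}_q$ with $q$ odd, $\psi$ is a non-trivial additive
character of $k$, and $\sigma$ is the quadratic character of $k^{\times}$. We
fix a symplectic space $(V,\omega)$ of dimension $2N$ over $k$ and put
$G=Sp(V,\omega)$.

\subsection{The Heisenberg representation}

The Heisenberg group is $H=V\times k$, with product
$(v,z)(v',z')=(v+v',z+z'+\half\omega(v,v'))$. Let $\pi$ be its irreducible
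representation with central character $\psi$, and write $\pi(v)=\pi(v,0)$.

\subsection{Operators as functions on $V$}

To a complex function $f$ on $V$ we attach the operator
$\pi(f)=\sum_v f(v)\pi(v)$. Then $\pi(f)\pi(f')=\pi(f\ast f')$,
where\footnote{This is the convolution on $H$ that is taken as the definition
in \cite{GH1}, restricted to $V$. The explicit formula on $V$ in the arXiv text
of \cite{GH1} has $-\half$ in place of $\half$. That sign describes the opposite
algebra, and with it the two factors of each convolution must be exchanged.}
\begin{equation}\label{conv}
(f\ast f')(v)=\sum_{x\in V}\psi(\half\omega(x,v))\,f(x)\,f'(v-x).
\end{equation}
This product is associative with unit $\delta_0$, and
$\delta_a\ast\delta_b=\psi(\half\omega(a,b))\delta_{a+b}$. It follows that
\begin{equation}\label{sandwich}
(\delta_a\ast f\ast\delta_{-b})(v+a-b)
=\psi\bigl(\half\omega(a+b,v)-\half\omega(a,b)\bigr)f(v).
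\end{equation}
For $u\in V$ and $g\in G$ we obtain in particular
\begin{align}
(\delta_{-u}\ast f\ast\delta_u)(x)&=\psi(\omega(x,u))\,f(x),\label{character}\\
(\delta_{-u}\ast\delta_{gu}\ast f)(v)&=\psi(\phi(g,u,v))\,f(v+u-gu),
\label{translate}
\end{align}
where $\phi(g,u,v)=\half\omega(gu,u)+\half\omega(gu-u,v)$. All we shall need to
know about $\phi$ is that it is a polynomial which vanishes for $u=0$.

\section{The Gaussian kernels}\label{kernels}

\subsection{Ansatz}

Let $U=\{g\in G:\det(g-I)\neq0\}$. For $g\in U$, let
$\kappa(g)=(g+I)(g-I)^{-1}$ be the Cayley transform, and set
\begin{gather}
Q_g(v)=\tfrac14\omega(\kappa(g)v,v),\qquad
\nu(g)=q^{-N}\sigma\bigl((-1)^N\det(g-I)\bigr),\notag\\
K_g(v)=\nu(g)\,\psi(Q_g(v)).\label{ansatz}
\end{gather}
In \cite{GH1} the factor $\nu(g)$ is written as
$\mathfrak{e}^{2N}q^{-2N}\sigma(\det(\kappa(g)+I))$, with
$\mathfrak{e}=\sum_{z\in k}\psi(z^2)$. The two expressions agree, because
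$\mathfrak{e}^2=\sigma(-1)q$ and $\kappa(g)+I=2g(g-I)^{-1}$.

\subsection{Identities for generic elements}

\begin{lemma}[Egorov identity]\label{egorov}
Let $g\in U$. A function $f$ on $V$ satisfies $f\ast\delta_u=\delta_{gu}\ast f$
for all $u\in V$ if and only if it is a scalar multiple of $K_g$.
\end{lemma}

\begin{lemma}[Generic multiplicativity]\label{generic}
If $g$, $h$ and $gh$ lie in $U$, then $K_g\ast K_h=K_{gh}$.
\end{lemma}

The proofs are in Appendices \ref{pegorov} and \ref{pgeneric}. Together the two
lemmas give \eqref{idea} whenever $g,h,gh\in U$. Written out with the help of
\eqref{conv}, \eqref{character} and \eqref{translate}, this identity is
\begin{multline}\label{explicit}
\sum_{x\in V}K_g(x)\,K_h(v-x)\,\psi\bigl(\half\omega(x,v)+\omega(x,u)\bigr)\\
=K_{gh}(v+u-gu)\,\psi(\phi(g,u,v)).
\end{multline}

\section{The Weil representation sheaf}\label{geometric}

\subsection{Preliminaries from algebraic geometry}

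\subsubsection{Varieties and sheaves}

Varieties are defined over $k$, and $k_r$ is the extension of $k$ of degree
$r$. We write $\bV$, $\bG$ and $\bU$ for the varieties underlying $V$, $G$ and
$U$, and put $d=\dim\bG$. The group $\bG$ is smooth and geometrically
connected. The open set $\bU$ contains $-I$, so it is dense.

Fix a prime $\ell\nmid q$ and an isomorphism $\Ql\simeq\mathbb{C}$. Let
$\Db(\bX)$ be the bounded derived category of constructible $\Ql$-sheaves on the
$k$-scheme $\bX$. Its objects give Weil objects over $\overline{k}$, and its
isomorphisms respect the Weil structures. We indicate pull-backs by
substitution, as in $\cK(gh,v)$, and write $\int_x$ for direct image with
compact support along the coordinate $x$.

For $\cF\in\Db(\bX)$, the alternating trace of the geometric Frobenius on the
stalks is a function $f_r^{\cF}$ on $\bX(k_r)$; we put $f^{\cF}=f_1^{\cF}$. By
Grothendieck's trace formula, $\int_x$ corresponds to summation over $x$. The
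Artin--Schreier sheaf $\cL_\psi$ and the Kummer sheaf $\cL_\sigma$ are smooth of
rank one and of finite order. Their functions over $k_r$ are the non-trivial
character $\psi\circ\operatorname{Tr}_{k_r/k}$ and the quadratic character of
$k_r^{\times}$. Their pull-backs along a regular function $p$, invertible in the
second case, are denoted by $\cL_{\psi(p)}$ and $\cL_{\sigma(p)}$.

\subsubsection{Irreducible perverse sheaves}

An object $\cF$ is \emph{$n$-perverse} if $\cF[n]$ is perverse. For brevity we
call $\cF$ \emph{$n$-irreducible} if $\cF[n]$ is a geometrically irreducible
perverse sheaf. This property is preserved by tensoring with a smooth sheaf of
rank one. On a smooth geometrically connected variety $\bX$, a smooth sheaf of
rank one is $\dim(\bX)$-irreducible. We quote three general results.

\begin{enumerate}
\item[(A)] \emph{Extension} \cite[\S1.4, 4.3.1, 5.3.2]{BBD}. Let
$j:\bX_0\hookrightarrow\bX$ be a dense open subvariety, and let $\cF_0$ be
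$n$-irreducible on $\bX_0$. Then $j_{!\ast}(\cF_0[n])[-n]$ is, up to
isomorphism, the only $n$-irreducible object on $\bX$ that restricts to $\cF_0$.
If $\cF_0$ is pure, this extension is pure of the same weight.

\item[(B)] \emph{Products.} If $\cF$ is $n$-irreducible and $\cF'$ is
$n'$-irreducible, then $\cF\boxtimes\cF'$ is $(n+n')$-irreducible. Indeed,
$\boxtimes$ is t-exact and commutes with $j_!$ and $j_\ast$
\cite[4.2.7, 4.2.8]{BBD}, hence with $j_{!\ast}$, and it preserves geometric
irreducibility of smooth sheaves.

\item[(C)] \emph{Fourier transform} \cite[\S2.1]{KL}, \cite[\S1.3.2]{La}. Let
$\mathbf{S}$ be a variety and let $\cF$ be $n$-irreducible on
$\mathbf{S}\times\bV$. Then
\[
\operatorname{Four}(\cF)(s,u)
=\int_{x\in\bV}\cF(s,x)\otimes\cL_{\psi(\omega(x,u))}
\]
is $(n+2N)$-irreducible on $\mathbf{S}\times\bV$.
\end{enumerate}

The passage from functions back to sheaves is made by the next lemma, which is
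proved in Appendix \ref{pcompare}.

\begin{lemma}[Comparison]\label{compare}
Let $\cA$ and $\cB$ be $n$-irreducible on a smooth geometrically connected
variety $\bX$, and let $\bX_0\subset\bX$ be open and non-empty. Suppose that
$\cB_{|\bX_0}$ is a shift of a smooth sheaf of rank one, and that
$f_r^{\cA}=f_r^{\cB}$ on $\bX_0(k_r)$ for every $r\geq1$. Then $\cA\simeq\cB$.
\end{lemma}

\subsection{The geometrization theorem}

For $\cK\in\Db(\bG\times\bV)$, the two sides of \eqref{mult} correspond to the
following objects on $\bG\times\bG\times\bV$:
\begin{align*}
(\cK\ast\cK)(g,h,v)&=\int_{x\in\bV}\cK(g,x)\otimes\cK(h,v-x)\otimes
\cL_{\psi(\frac12\omega(x,v))},\\
(m^{\ast}\cK)(g,h,v)&=\cK(gh,v).
\end{align*}

\begin{theorem}[Gurevich--Hadani]\label{main}
The variety $\bG\times\bV$ carries a Weil sheaf $\cK$ which is geometrically
irreducible, $\dim(\bG)$-perverse and pure of weight $0$, and for which the
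following hold.
\begin{enumerate}
\item Convolution property: $m^{\ast}\cK\simeq\cK\ast\cK$ as Weil objects.
\item Function property: $f^{\cK}(g,v)=K_g(v)$ for all $g\in U$ and $v\in V$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{proof}.

\subsection{Application to linearization}

Use the sheaf constructed there to define $K_g(v)=f^{\cK}(g,v)$ for every
$g\in G$.

\begin{corollary}\label{linear}
The operators $\rho(g)=\pi(K_g)$ form a linear representation of $G$, and
$\rho(g)\pi(u)\rho(g)^{-1}=\pi(gu)$ for all $g\in G$ and $u\in V$.
\end{corollary}

This is deduced in Appendix \ref{plinear}.

\appendix

\section{Proof of the geometrization theorem}\label{proof}

\subsection{Construction}

On $\bU\times\bV$ put
\[
\cK_{\bU}(g,v)=\cL_{\sigma((-1)^N\det(g-I))}\otimes\cL_{\psi(Q_g(v))}[2N](N).
\]
This is a smooth sheaf of rank one, placed in degree $-2N$, on a smooth
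geometrically connected variety of dimension $d+2N$. It is therefore
$d$-irreducible. It is pure of weight $0$, since the shift $[2N]$ adds $2N$ to
the weight and the twist $(N)$ subtracts $2N$. For every $r$, its function over
$k_r$ is the kernel \eqref{ansatz} formed with the field $k_r$ and the character
$\psi\circ\operatorname{Tr}_{k_r/k}$.

Let $\cK$ be the extension of $\cK_{\bU}$ to $\bG\times\bV$ given by (A). It is
$d$-irreducible and pure of weight $0$, and it has the function property.

\subsection{Proof of the convolution property}

We prove the sheaf version of \eqref{explicit}, with no restriction on $g$ and
$h$.

\begin{proposition}\label{key}
On $\bX=\bG\times\bG\times\bV\times\bV$, with coordinates $(g,h,v,u)$, there is
an isomorphism
\begin{multline*}
\int_{x\in\bV}\cK(g,x)\otimes\cK(h,v-x)\otimes
\cL_{\psi(\frac12\omega(x,v)+\omega(x,u))}\\
\simeq\cK(gh,v+u-gu)\otimes\cL_{\psi(\phi(g,u,v))}.
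\end{multline*}
\end{proposition}

\begin{proof}
Call the left side $\cA$ and the right side $\cB$.

\emph{Step 1. The object $\cA$ is $(2d+2N)$-irreducible.} The map
\[
(g,h,v,x)\longmapsto\bigl((g,x),(h,v-x)\bigr)
\]
is an isomorphism from $\bX$ to $(\bG\times\bV)^2$. Pull back $\cK\boxtimes\cK$
along it and tensor with $\cL_{\psi(\frac12\omega(x,v))}$. The result is
$2d$-irreducible by (B). Its Fourier transform in $x$ is $\cA$, so (C) applies.

\emph{Step 2. The object $\cB$ is $(2d+2N)$-irreducible.} The map
\[
(g,h,v,u)\longmapsto\bigl((gh,v+u-gu),(g,u)\bigr)
\]
is also an isomorphism from $\bX$ to $(\bG\times\bV)^2$. Pulling back
$\cK\boxtimes\Ql$ along it and tensoring with $\cL_{\psi(\phi)}$ gives $\cB$.
The constant sheaf on $\bG\times\bV$ is $(d+2N)$-irreducible, so (B) applies.

\emph{Step 3. Comparison.} Let $\bW\subset\bG\times\bG$ be defined by
$g,h,gh\in\bU$. It is an intersection of three dense open sets, hence is dense
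and open. Over $\bX_0=\bW\times\bV\times\bV$, both $\cA$ and $\cB$ involve only
$\cK_{\bU}$. In particular, $\cB_{|\bX_0}$ is a shift of a smooth sheaf of rank
one. By the trace formula, $f_r^{\cA}$ and $f_r^{\cB}$ on $\bX_0(k_r)$ are the two
sides of \eqref{explicit} for the field $k_r$ and the character
$\psi\circ\operatorname{Tr}_{k_r/k}$. They are therefore equal, and Lemma
\ref{compare} gives $\cA\simeq\cB$.
\end{proof}

Now restrict this isomorphism to $u=0$. By base change, the left side becomes
$\cK\ast\cK$. Since $\phi(g,0,v)=0$, the right side becomes $m^{\ast}\cK$. The
isomorphism is defined over $k$, so it respects the Weil structures. This
proves Theorem \ref{main}. \qed

\section{Additional proofs}\label{additional}

\subsection{Proof of Lemma \ref{egorov}}\label{pegorov}

For $z=(g-I)u$ and $z'=(g-I)u'$ we have
\[
\omega(\kappa(g)z,z')=\omega(gu+u,gu'-u')=\omega(u,gu')+\omega(u',gu).
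\]
Since $g-I$ is onto, the form $\omega(\kappa(g)\,\cdot\,,\cdot\,)$ is symmetric.
Taking $u'=u$ gives $Q_g(z)=-\half\omega(gu,u)$. Hence
\[
Q_g(v+z)-Q_g(v)=\half\omega(gu+u,v)-\half\omega(gu,u),
\]
and \eqref{sandwich} with $a=gu$ and $b=u$ becomes
\[
(\delta_{gu}\ast f\ast\delta_{-u})(v+z)=\psi\bigl(Q_g(v+z)-Q_g(v)\bigr)f(v).
\]
So $\delta_{gu}\ast f\ast\delta_{-u}=f$ if and only if the function
$v\mapsto f(v)\psi(-Q_g(v))$ is invariant under translation by $z$. As $u$ runs
over $V$, so does $z$. The condition for all $u$ thus says that this function is
constant. \qed

\subsection{Proof of Lemma \ref{generic}}\label{pgeneric}

Applying Lemma \ref{egorov} to $h$ and then to $g$, we get
$K_g\ast K_h\ast\delta_u=\delta_{ghu}\ast K_g\ast K_h$. By the same lemma for
$gh$, the function $K_g\ast K_h$ is a multiple of $K_{gh}$. It is enough to
check that its value at $0$ is $\nu(gh)$. That value is
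\[
\nu(g)\nu(h)\sum_{x\in V}\psi\bigl(Q_g(x)+Q_h(x)\bigr).
\]
For an invertible symmetric matrix $A$ of size $2N$, diagonalization gives the
classical formula
\[
\sum_{x\in k^{2N}}\psi(x^{t}Ax)=\mathfrak{e}^{2N}\sigma(\det A)
=q^{N}\sigma\bigl((-1)^N\det A\bigr).
\]
Take for $A$ the matrix of $Q_g+Q_h$ in a symplectic basis, so that
$\det A=4^{-2N}\det(\kappa(g)+\kappa(h))$. We have
\begin{align*}
(g-I)\bigl(\kappa(g)+\kappa(h)\bigr)(h-I)&=(g+I)(h-I)+(g-I)(h+I)\\
&=2(gh-I).
\end{align*}
Hence $\det A$ is a non-zero square times $\det(g-I)\det(h-I)\det(gh-I)$. The
Gauss sum is therefore $\nu(gh)/(\nu(g)\nu(h))$, as required. \qed

\subsection{Proof of Lemma \ref{compare}}\label{pcompare}

Shrink $\bX_0$ so that the cohomology sheaves of $\cA$ are smooth on it. By
perversity, the restrictions of $\cA$ and $\cB$ to $\bX_0$ are then smooth
sheaves $\cA_0$ and $\cB_0$, both placed in degree $n-\dim\bX$. They correspond
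to continuous representations of $\pi_1(\bX_0)$, whose characters agree on all
Frobenius elements. These elements are dense by Chebotarev's theorem
\cite[Theorem 7]{S}, so the characters are equal. Evaluating at the identity
shows that $\cA_0$ has rank one, like $\cB_0$. A representation of dimension one
is determined by its character, so $\cA_0\simeq\cB_0$. The uniqueness in (A) now
gives $\cA\simeq\cB$. \qed

\subsection{Proof of Corollary \ref{linear}}\label{plinear}

Taking traces in Proposition \ref{key} gives \eqref{idea} for all $g,h\in G$,
that is,
\[
K_g\ast\delta_u\ast K_h=\delta_{gu}\ast K_{gh}.
\]
The case $u=0$ is \eqref{mult}. The kernel $K_{-I}$ is the constant
$\pm q^{-N}$, so $K_I=K_{-I}\ast K_{-I}=\delta_0$ by \eqref{conv}. Thus $\rho$ is
a representation. The case $h=I$ gives $\rho(g)\pi(u)=\pi(gu)\rho(g)$. \qed

\begin{thebibliography}{BBD}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux
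pervers. \emph{Ast\'erisque} \textbf{100} (1982), 5--171.

\bibitem[D]{D} P. Deligne, Letter to D. Kazhdan (1982), unpublished.

\bibitem[GL]{GL} A. Genestier and S. Lysenko, Geometric Weil representation in
characteristic two. arXiv:0906.0698.

\bibitem[GH1]{GH1} S. Gurevich and R. Hadani, The geometric Weil
representation. \emph{Selecta Math.} \textbf{13} (2007), 465--481;
arXiv:math/0610818.

\bibitem[GH2]{GH2} S. Gurevich and R. Hadani, Quantization of symplectic vector
spaces over finite fields. \emph{J. Symplectic Geom.} \textbf{7} (2009),
475--502.

\bibitem[KL]{KL} N. Katz and G. Laumon, Transformation de Fourier et majoration
de sommes exponentielles. \emph{Publ. Math. IH\'ES} \textbf{62} (1985),
145--202.

\bibitem[LL]{LL} V. Lafforgue and S. Lysenko, Geometric Weil representation:
local field case. \emph{Compositio Math.} \textbf{145} (2009), 56--88.

\bibitem[La]{La} G. Laumon, Transformation de Fourier, constantes d'\'equations
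fonctionnelles et conjecture de Weil. \emph{Publ. Math. IH\'ES} \textbf{65}
(1987), 131--210.

\bibitem[S]{S} J.-P. Serre, Zeta and $L$ functions. In \emph{Arithmetical
Algebraic Geometry}, Harper and Row (1965), 82--92.

\bibitem[W]{W} A. Weil, Sur certains groupes d'op\'erateurs unitaires.
\emph{Acta Math.} \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
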